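\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bmin}{b_{\min}}
\newcommand{\sm}{\sigma_{\min}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
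\numberwithin{equation}{section}

\title[Spectral gaps: an elementary proof]{Spectral gaps of the 3D Neumann
Laplacian with constant magnetic field: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the theorem of H\'erau and Raymond on the
semiclassical expansion, and the simplicity, of the lowest eigenvalues of the
Neumann Laplacian with constant magnetic field on a bounded domain of $\R^3$.
The proof uses neither pseudodifferential calculus nor sharp localization near
the apparent contour. The eigenfunctions are only described up to $o(1)$ in
$L^2$, and a duality argument shows that this is enough to count the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded connected open subset of $\R^3$ with smooth boundary
and outer unit normal $\bn=(n_1,n_2,n_3)$. Let
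$\bA\in\mathscr C^\infty(\overline\Omega,\R^3)$ satisfy $\nabla\times\bA=\be_3$.
For $h>0$, the quadratic form
\[
\mathscr Q_h(\psi)=\int_\Omega|(-ih\nabla-\bA)\psi|^2\,,\qquad \psi\in H^1(\Omega)\,,
\]
defines the self-adjoint operator $\mathscr L_h=(-ih\nabla-\bA)^2$ with boundary
condition $\bn\cdot(-ih\nabla-\bA)\psi=0$. Its spectrum consists of eigenvalues
$\lambda_1(h)\leq\lambda_2(h)\leq\cdots$, repeated according to multiplicity.

H\'erau and Raymond \cite{HR} have expanded each $\lambda_n(h)$, as $h\to0$, far
enough to separate it from the others. Our purpose is to prove their theorem by
elementary means. We begin with the objects that enter its statement.

\subsection{On earlier results}\label{sec.earlier}

We write $D=-i\partial$. The de Gennes and Montgomery operators are
\[
\mathfrak h_\xi=D_\tau^2+(\xi-\tau)^2\ \text{ on }L^2(\R_+)\,,\qquad
\mathfrak h^{[2]}_\xi=D_\rho^2+\Big(\xi-\frac{\rho^2}{2}\Big)^2\ \text{ on }L^2(\R)\,,
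\]
the first one with Neumann condition. Their lowest eigenvalues
$\mu_1^{\mathrm{dG}}(\xi)$ and $\mu_1^{[2]}(\xi)$ are simple, positive and
analytic in $\xi\in\R$. Each of these two functions reaches its infimum at a
single point, has a positive second derivative there, and stays away from its
infimum as $|\xi|\to\infty$; see \cite{DH93}, \cite[Section 3.2]{FH10} and
\cite{Helffer10}. We set
\[
\Theta_0=\min\mu_1^{\mathrm{dG}}=\mu_1^{\mathrm{dG}}(\xi_0)\in(0,1)\,,\qquad
\alpha_0=\tfrac12(\mu_1^{\mathrm{dG}})''(\xi_0)\,,\qquad
\Theta_0^{[2]}=\min\mu_1^{[2]}\,.
\]
To leading order $\lambda_1(h)\sim\Theta_0h$, and the ground states live near the
points where the field is tangent to the boundary \cite{LP00,HM02}.

\begin{assumption}\label{hyp.Gamma}
The set $\Gamma=\{y\in\partial\Omega: n_3(y)=0\}$ is a smooth closed curve, and
the differential of $n_3$ does not vanish on it.
\end{assumption}

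Let $\gamma(s)$, $s\in\R/2L\Z$, be an arc-length parametrization of $\Gamma$. Let
$r\mapsto\gamma(r,s)$ be the unit speed geodesic of $\partial\Omega$ that leaves
$\gamma(s)$ orthogonally to $\Gamma$, towards $\{n_3<0\}$. Then $(r,s)$ are
coordinates on $\partial\Omega$ near $\Gamma$, and the frame
$(\partial_r,\partial_s)$ is orthonormal on $\Gamma$.

\begin{definition}\label{def.K}
At the point $\gamma(s)$, we write
$\be_3=\cos\phi(s)\,\partial_r+\sin\phi(s)\,\partial_s$ and
$\beta(s)=-\partial_rn_3>0$. We also put
\[
E=\alpha_0\sin^2\phi+\cos^2\phi\,,\qquad
K=\alpha_0^{\frac13}\beta^{\frac23}E^{\frac13}\,,\qquad K_{\min}=\min K\,.
\]
\end{definition}

Under Assumption \ref{hyp.Gamma}, Helffer and Morame \cite{HM04} proved that
\begin{equation}\label{eq.HM}
\lambda_1(h)=\Theta_0h+K_{\min}\Theta_0^{[2]}h^{\frac43}+o(h^{\frac43})\,.
\end{equation}
Helffer and Kachmar \cite{HK} obtained such a formula for variable fields of
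constant strength. Spectral gaps in two dimensions are computed in \cite{FH06},
and for generic variable fields in three dimensions in \cite{AAHR}.

\subsection{Main result: the theorem of H\'erau and Raymond}

\begin{assumption}\label{hyp.K}
The value $K_{\min}$ is reached at a single point $s_{\min}$, and
$K''(s_{\min})>0$.
\end{assumption}

Under this assumption, the function
\[
b^\Gamma(s,\sigma)=K(s)\,\mu_1^{[2]}\bigg(\frac{\alpha_0^{\frac13}\sigma}
{E(s)^{\frac23}\beta(s)^{\frac13}}\bigg)
\]
reaches its infimum $\bmin=K_{\min}\Theta_0^{[2]}$ at a single point
$(s_{\min},\sm)$, where its Hessian is positive definite. We set
\[
\omega=\sqrt{\det\mathrm{Hess}_{(s_{\min},\sm)}b^\Gamma}>0\,.
\]

\begin{theorem}\label{thm.main}
Suppose that Assumptions \ref{hyp.Gamma} and \ref{hyp.K} hold. There are real
numbers $d_0$ and $d_1$ such that, for every $n\geq1$, as $h\to0$,
\[
\lambda_n(h)=\Theta_0h+K_{\min}\Theta_0^{[2]}h^{\frac43}+d_0h^{\frac32}
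+\Big(d_1+\Big(n-\frac12\Big)\omega\Big)h^{\frac53}+\OO(h^{\frac{11}6})\,.
\]
In particular, $\lambda_n(h)$ is simple for small $h$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[i)]
\item This is the main theorem of \cite{HR}, which we quote from the arXiv
version, where the remainder is stated as $o(h^{\frac53})$. The proof given there
is the only earlier one that we know of. It establishes an exponential decay at
distance $h^{\frac13}$ from $\Gamma$ and several microlocalization estimates. It
then performs two Grushin reductions with operator-valued symbols and ends with a
Birkhoff normal form. None of these steps is needed below.
\item We use no result of \cite{HR}, and we do not use \eqref{eq.HM}. Apart from
textbook spectral theory, the inputs are the properties of $\mu_1^{\mathrm{dG}}$
and $\mu_1^{[2]}$ listed above and the bound \eqref{eq.halfspace} for a constant
field in a half-space.
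\item The proof also gives the leading term of the eigenfunctions and a complete
expansion of the eigenvalues, see Remark \ref{rem.more}.
\end{enumerate}
\end{remark}

\subsection{Organization and strategy}

From now on $s_{\min}=0$, and $t$ is the distance to $\partial\Omega$. The natural
variables are $(\rho,x,\tau)$, where
\begin{equation}\label{eq.scales}
r=\hbar^2\rho\,,\qquad s=\hbar x\,,\qquad t=\hbar^3\tau\,,\qquad \hbar=h^{\frac16}\,.
\end{equation}
Formal perturbation theory removes $\tau$ and then $\rho$. It leaves a harmonic
oscillator $\mathscr H$ in the variable $x$, and it produces quasimodes with the
energies of Theorem \ref{thm.main}. The difficulty is to show that $\mathscr L_h$
has no other low eigenvalue.

Our main observation is that this requires no lower bound on $\mathscr Q_h$ at the
scale $h^{\frac53}$ of the gap. On the span $V_N$ of the first $N$ eigenfunctions
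of $\mathscr H$, the error of the formal computation has size $\hbar N^{\frac32}$.
This may be large. But as soon as $N=o(\hbar^{-2})$, the error is small
\emph{relative to} $\mathscr H$. If we test the eigenvalue equation against a
function built from the resolvent of $\mathscr H$, only the relative error
appears. It is therefore enough to know that the eigenfunctions are close to $V_N$
for some $N=o(\hbar^{-2})$. This is a qualitative statement, and it follows from
energy estimates with errors $o(h^{\frac43})$.

Section \ref{sec.prelim} contains a rough localization near $\Gamma$ and the
geometric notation. In Section \ref{sec.conc} we prove the qualitative statement.
The component of the magnetic momentum along the horizontal curves of
$\partial\Omega$ generates a unitary group, so that the spectral theorem and an
average along these curves can replace microlocal cutoffs. Section \ref{sec.osc}
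carries out the formal computation and bounds its error on $V_N$. The duality
argument is in Section \ref{sec.proof}.

Several ingredients are borrowed. The rough localization and the geodesic
coordinates come from \cite{HM02,HM04,FH10}. The scales \eqref{eq.scales}, the
shift of the potential by $\xi_0$, the cancellation in Lemma \ref{lem.expansion}
and the order of the two reductions are those of \cite{HR}. Lemma
\ref{lem.algebra} is the Rayleigh--Schr\"odinger recursion in the form given by
Bloch \cite{Bloch}; related quasimodes are built in \cite{FH06,DR13}. Testing
against the resolvent of the limit operator is the Aubin--Nitsche trick of
numerical analysis, and it is also a usual way to prove norm resolvent
convergence, see for instance \cite{KRRS}. Our contribution is its use on the
growing spaces $V_N$, together with the argument of Section \ref{sec.conc}.

\section{First estimates near $\Gamma$}\label{sec.prelim}

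Fix $C_0\in\R$. An eigenpair $(\lambda,\psi)$ of $\mathscr L_h$ is called
\emph{low} if
\begin{equation}\label{eq.low}
\|\psi\|=1\,,\qquad \lambda\leq\Theta_0h+\bmin h^{\frac43}+C_0h^{\frac32}\,.
\end{equation}
The parameter $h$ is always small. The constants $c,C>0$ and the symbols $\OO$ and
$o$ are uniform with respect to low eigenpairs.

\subsection{Rough localization}

Let $d=\mathrm{dist}(\cdot,\Gamma)$.

\begin{proposition}\label{prop.rough}
Low eigenpairs satisfy
\[
\|t\psi\|\leq Ch^{\frac12}\,,\qquad \|t^2\psi\|+\|t(-ih\nabla-\bA)\psi\|\leq Ch\,,\qquad
\|e^{d/h^{1/4}}\psi\|\leq C\,.
\]
\end{proposition}

We need the following classical inequality, which is proved in Appendix
\ref{sec.app}.

\begin{lemma}\label{lem.lower}
For all $\psi\in H^1(\Omega)$, we have
$\mathscr Q_h(\psi)\geq h\int_\Omega(\Theta_0+cd-Ch^{\frac14})|\psi|^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop.rough}]
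If $\zeta$ is real and Lipschitz, the eigenvalue equation tested against
$\zeta^2\psi$ gives
\begin{equation}\label{eq.agmon}
\mathscr Q_h(\zeta\psi)=\lambda\|\zeta\psi\|^2+h^2\|\psi\nabla\zeta\|^2\,.
\end{equation}
Since $[hD_1-A_1,hD_2-A_2]=ih$, we have $\mathscr Q_h\geq h$ on $H^1_0(\Omega)$.
The choice $\zeta=t^k$, $k=1,2$, thus yields
$(h-\lambda)\|t^k\psi\|^2\leq k^2h^2\|t^{k-1}\psi\|^2$, where $h-\lambda\geq ch$.
This bounds $t\psi$ and $t^2\psi$. Then \eqref{eq.agmon} gives
$\mathscr Q_h(t\psi)\leq Ch^2$, which bounds $t(-ih\nabla-\bA)\psi$.

For $\zeta=e^{d/h^{1/4}}$, Lemma \ref{lem.lower} and \eqref{eq.agmon} give
$\int_\Omega(dh^{-\frac14}-C)\zeta^2|\psi|^2\leq0$. The factor in parentheses is at
least $1$, except on a set where both this factor and $\zeta$ are bounded. Hence
$\|\zeta\psi\|\leq C$.
\end{proof}

\subsection{Two vector fields and a change of gauge}

Reversing the orientation of $\Gamma$ changes neither $K_{\min}$ nor $\omega$. We
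may thus assume that $(\partial_r,\partial_s,-\bn)$ is direct. Consider the tangent
vector fields
\[
X=\bn\times\be_3\,,\qquad Y=\be_3-n_3\bn
\]
on $\partial\Omega$. They satisfy
\begin{equation}\label{eq.XY}
X\cdot Y=0\,,\qquad |X|^2=|Y|^2=1-n_3^2\,,
\end{equation}
and, on $\Gamma$,
\begin{equation}\label{eq.XYGamma}
X=\sin\phi\,\partial_r-\cos\phi\,\partial_s\,,\qquad
Y=\cos\phi\,\partial_r+\sin\phi\,\partial_s\,.
\end{equation}
The field $Y$ is the gradient of the height function on $\partial\Omega$. Hence
$X=\bn\times Y$ is divergence free.

We parametrize a collar of the boundary by $(y,t)\mapsto y-t\bn(y)$,
$y\in\partial\Omega$. The Euclidean metric becomes $\dd t^2+\mathsf g_t$, where
$\mathsf g_t$ is a smooth family of metrics on $\partial\Omega$ and $\mathsf g_0$ is
the induced metric. Let $A$ be the $1$-form associated with $\bA$, so that
$\dd A(V,V')=\be_3\cdot(V\times V')$. Let $A^\partial$ be its restriction to
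$\partial\Omega$, and let $X^\flat$ be the $1$-form $V\mapsto X\cdot V$.

Put $\varphi(y,t)=\int_0^tA(\partial_t)\,\dd t'$. The form $A-\dd\varphi$ has no
$\dd t$ component. At $t=0$ it equals $A^\partial$, and its $t$-derivative equals
$\dd A(-\bn,\cdot)=X^\flat$. Taylor's formula provides a smooth family $Z$ of
$1$-forms on $\partial\Omega$, depending on $t$ but not on $h$, such that
\begin{equation}\label{eq.gauge1}
A-\dd\varphi=\mathcal A_h+(t-h^{\frac12}\xi_0)X^\flat+t^2Z\,,\qquad
\mathcal A_h:=A^\partial+h^{\frac12}\xi_0X^\flat\,.
\end{equation}
Near $\Gamma$ we have
\begin{equation}\label{eq.field}
\dd\mathcal A_h(\partial_r,\partial_s)=-n_3|\partial_s\gamma|
+h^{\frac12}\xi_0\,\dd X^\flat(\partial_r,\partial_s)
=\beta(s)r+\OO(r^2+h^{\frac12})\,.
\end{equation}
For $r$ small and $s\in\R$, let $\varphi_h(r,s)$ be the integral of $\mathcal A_h$
along the path from $(0,0)$ to $(0,s)$ and then to $(r,s)$. Then
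$\mathcal A_h-\dd\varphi_h$ has no $\dd r$ component and vanishes at $r=0$.
Integrating \eqref{eq.field} in $r$, we find
\begin{equation}\label{eq.gauge2}
\mathcal A_h-\dd\varphi_h=\Big(\beta(s)\frac{r^2}2+r^3a_1(r,s)
+h^{\frac12}ra_2(r,s)\Big)\dd s\,,
\end{equation}
with $a_1$ and $a_2$ smooth and independent of $h$. The function $\varphi_h$ need
not be periodic in $s$; it will only be used on intervals shorter than $\Gamma$.

\subsection{The model operators}

In view of \eqref{eq.XYGamma} and \eqref{eq.gauge2}, we introduce the following
operators on $L^2(\R_\rho)$, in which $\phi=\phi(s)$ and
$p=\sigma-\beta(s)\rho^2/2$:
\[
p_X(s,\sigma)=\sin\phi\,D_\rho-\cos\phi\,p\,,\qquad
p_Y(s,\sigma)=\cos\phi\,D_\rho+\sin\phi\,p\,,
\]
\begin{equation}\label{eq.m}
\mm(s,\sigma)=\alpha_0p_X^2+p_Y^2
=E\Big(D_\rho+\frac{(1-\alpha_0)\sin\phi\cos\phi}{E}\,p\Big)^2+\frac{\alpha_0}{E}p^2\,.
\end{equation}
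A change of gauge with a polynomial phase removes $p$ from the first square. The
dilation of $\rho$ by the factor $(E^2/(\alpha_0\beta^2))^{\frac16}$ then gives
$K\mathfrak h^{[2]}_\xi$ with
$\xi=\alpha_0^{\frac13}E^{-\frac23}\beta^{-\frac13}\sigma$. Thus the lowest
eigenvalue of $\mm(s,\sigma)$ is simple and equal to $b^\Gamma(s,\sigma)$.

Let $u>0$ and $v$ be normalized ground states of $\mathfrak h_{\xi_0}$ and
$\mm(0,\sm)$. They are Schwartz functions. We denote by $\Pi_u$ and $\Pi_v$ the
orthogonal projections on $\C u$ and $\C v$.

\begin{lemma}\label{lem.coercive}
For all $\xi,\sigma\in\R$ and $s\in[-L,L]$, we have, in the sense of forms,
\begin{align}
\mathfrak h_\xi-\Theta_0&\geq c(1-\Pi_u)\,,\label{eq.coer1}\\
\mm(s,\sigma)-\bmin&\geq c\big(s^2+(1-\Pi_v)+(\sigma-\sm)^2\Pi_v\big)\,.\label{eq.coer2}
\end{align}
\end{lemma}

\begin{proof}
Let $T(z)$ be either family, with $z=\xi$ or $z=(s,\sigma)$. Let $e(z)$ be its
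lowest eigenvalue, $\Pi(z)$ the associated projection and $z_0$ the minimum point
of $e$. Near $z_0$, the eigenvalue is isolated and the minimum is non-degenerate,
so that
\[
T(z)-e(z_0)\geq c\big(|z-z_0|^2+1-\Pi(z)\big)\,.
\]
We also have $\|\Pi(z)-\Pi(z_0)\|\leq C|z-z_0|$ there, by analytic perturbation
theory in $\xi$ and, for $\mm$, by the explicit unitary equivalence above. Hence
$1-\Pi(z_0)\leq2(1-\Pi(z))+C|z-z_0|^2$. Away from $z_0$ we have
$e(z)\geq e(z_0)+c$. Therefore, for all $z$,
\[
T(z)-e(z_0)\geq c\big(\min(1,|z-z_0|^2)+1-\Pi(z_0)\big)\,.
\]
It remains to bound the last term of \eqref{eq.coer2} when $|\sigma-\sm|\geq1$. In
this region $\mm-\bmin\geq c(\mm+1)\geq c'(p^2+1)$ by \eqref{eq.m}. We conclude by
writing
\[
|(\sigma-\sm)\langle w,v\rangle|
=\big|\langle pw,v\rangle+\langle w,(\tfrac12\beta\rho^2-\sm)v\rangle\big|
\leq\|pw\|+C\|w\|\,.\qedhere
\]
\end{proof}

\section{Concentration at the minimum of $b^\Gamma$}\label{sec.conc}

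Fix a small $r_0\in(0,L/2)$ and consider the chart
$\mathcal V=\{|r|<r_0,\ |s|<r_0,\ 0<t<r_0\}$. Choose
$\chi_0\in\mathscr C_c^\infty((-r_0,r_0),[0,1])$ equal to $1$ near $0$, and let
$\chi=\chi_0(r)\chi_0(s)\chi_0(t)$. Functions on $\mathcal V$ are also seen as
functions of $(\rho,x,\tau)$ through \eqref{eq.scales}. For a function
$\Phi(\rho,x,\tau)$, we set
\[
\mathcal U_h\Phi=h^{-\frac12}\,e^{i(\varphi+\varphi_h)/h}\,e^{i\sm s/\hbar^2}\,
\Phi\Big(\frac r{\hbar^2},\frac s\hbar,\frac t{\hbar^3}\Big)\ \text{ on }\mathcal V\,,
\qquad \mathcal U_h\Phi=0\ \text{ on }\Omega\setminus\mathcal V\,.
\]
The Jacobian of the rescaling is $\hbar^6=h$. Thus $\mathcal U_h$ is bounded in
$L^2$ uniformly in $h$, and so is
\[
I_h:L^2(\R)\to L^2(\Omega)\,,\qquad I_hf=\mathcal U_h\big(\chi\,u(\tau)v(\rho)f(x)\big)\,.
\]
This section proves the following statement.

\begin{proposition}\label{prop.conc}
For each low eigenpair $(\lambda,\psi)$ there is $f\in\mathscr C_c^\infty(\R)$ with
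$\|f\|\leq2$ and
\[
\|\psi-I_hf\|+\hbar\|xf\|+\hbar\|D_xf\|=o(1)\,.
\]
\end{proposition}

We use two auxiliary scales, $\ell=h^{0.24}$ and $\delta=h^{0.05}$. They satisfy
\begin{equation}\label{eq.elldelta}
h^{\frac14}+\frac{h^{\frac12}}\delta=o(\ell)\,,\qquad
\ell+\frac{\ell^3}{h^{\frac12}}+\frac{h^{\frac12}}{\ell}+\frac\ell\delta=o(\hbar)\,,\qquad
\hbar=o(\delta)\,.
\end{equation}

\subsection{Reduction to the boundary}

For a vector field $V$ on $\partial\Omega$, acting as a derivation, let
\[
P_V=h^{-\frac12}\big(-ihV-\mathcal A_h(V)\big)\,.
\]
Since $X$ is divergence free on a closed surface, $P_X$ is essentially
self-adjoint on $\mathscr C^\infty(\partial\Omega)$. The unitary operator
$e^{i\vartheta P_X}$ is the composition with the flow of $X$ at time
$h^{\frac12}\vartheta$, followed by the multiplication by a smooth function of
modulus one.

Let $(\lambda,\psi)$ be a low eigenpair and $\zeta=\chi_0(r/\ell)\chi_0(t/\ell)$.
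Since $\zeta=1$ where $d\leq c\ell$, Proposition \ref{prop.rough} and
\eqref{eq.agmon} give $\|\psi-\zeta\psi\|=\OO(h^\infty)$ and
$\mathscr Q_h(\zeta\psi)\leq\lambda+\OO(h^\infty)$. The bounds of Proposition
\ref{prop.rough} remain true for $\zeta\psi$, because $t\nabla\zeta$ is bounded. On
$\partial\Omega\times\R_+$, with the product measure, consider the smooth function
\[
\Psi(y,\tau)=h^{\frac14}\big(e^{-i\varphi/h}\zeta\psi\big)(y,h^{\frac12}\tau)\,.
\]
Replacing $\mathsf g_t$ by $\mathsf g_0$ multiplies the integrands of the norm and of
the energy by $1+\OO(t)$. By Proposition \ref{prop.rough} and the Cauchy--Schwarz
inequality, this changes $\|\zeta\psi\|^2$ and $h^{-1}\mathscr Q_h(\zeta\psi)$ by
$\OO(h^{\frac12})$. In particular $\|\Psi\|^2=1+\OO(h^{\frac12})$. Moreover
$\|\tau^2\Psi\|\leq C$.

By \eqref{eq.XY}, every complex tangent vector $V$ satisfies
$|V|^2\geq|X\cdot V|^2+|Y\cdot V|^2$. We apply this to the tangential magnetic
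gradient and use \eqref{eq.gauge1}:
\begin{multline*}
\|D_\tau\Psi\|^2+\big\|\big(P_X+(1-n_3^2)(\xi_0-\tau)-h^{\frac12}\tau^2Z(X)\big)\Psi\big\|^2\\
+\big\|\big(P_Y-h^{\frac12}\tau^2Z(Y)\big)\Psi\big\|^2\leq h^{-1}\lambda+Ch^{\frac12}\,.
\end{multline*}
The terms containing $n_3^2$ or $Z$ have norm $\OO(\ell^2)=o(\hbar^2)$, and the
right-hand side is bounded. Removing these terms and using \eqref{eq.low}, we get
\begin{equation}\label{eq.energy}
\mathcal E+\|P_Y\Psi\|^2\leq(\bmin+o(1))\hbar^2\,,
\end{equation}
where
\[
\mathcal E=\|D_\tau\Psi\|^2+\|(P_X+\xi_0-\tau)\Psi\|^2-\Theta_0\|\Psi\|^2\,.
\]
In particular $\|P_X\Psi\|\leq C$.

The operator $P_X$ does not act on $\tau$. In a spectral representation where it is
the multiplication by a real function $q$, the quantity $\mathcal E$ is an integral
of the quadratic forms of the operators $\mathfrak h_{\xi_0+q}-\Theta_0$. We bound
these forms from below in two ways: by \eqref{eq.coer1}, and by
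\[
(1+C\delta)\big(\mu_1^{\mathrm{dG}}(\xi_0+q)-\Theta_0\big)\geq\alpha_0\min(|q|,\delta)^2\,,
\qquad q\in\R\,.
\]
The latter inequality holds for small $\delta$ by Taylor's formula and the
properties recalled in Section \ref{sec.earlier}. With
$F(y)=\int_0^\infty\Psi(y,\tau)u(\tau)\,\dd\tau$, we obtain
\begin{equation}\label{eq.F}
c\|\Psi-uF\|^2\leq\mathcal E\,,\qquad
\alpha_0\|\min(|P_X|,\delta)F\|^2\leq(1+C\delta)\mathcal E\,.
\end{equation}
Here we used that $\Psi\mapsto F$ is a contraction which commutes with operators in
$y$. For the same reason $\|P_XF\|\leq C$ and $\|P_YF\|\leq\|P_Y\Psi\|=\OO(\hbar)$.

\subsection{An average along the horizontal curves}

To remove the truncation at height $\delta$ in \eqref{eq.F}, we set
\[
F_\vartheta=e^{i\vartheta P_X}F\,,\qquad
G=\frac\delta2\int_{-1/\delta}^{1/\delta}F_\vartheta\,\dd\vartheta
=\frac{\sin(P_X/\delta)}{P_X/\delta}F\,.
\]

\begin{lemma}\label{lem.G}
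The function $G$ is smooth and supported in $\{|r|\leq C\ell\}$. It satisfies
$\|\Psi-uG\|=o(1)$ and
\[
\mathfrak q(G):=\alpha_0\|P_XG\|^2+\|P_YG\|^2\leq(\bmin+o(1))\hbar^2\,.
\]
\end{lemma}

\begin{proof}
For $|\vartheta|\leq1/\delta$, the flow moves points by at most
$h^{\frac12}/\delta=o(\ell)$. So the functions $F_\vartheta$ and $G$ are smooth and
supported in $\{|r|\leq C\ell\}$. The inequalities $|\sin q|\leq\min(|q|,1)$ and
$|1-q^{-1}\sin q|\leq2\min(|q|,1)$, together with \eqref{eq.energy} and
\eqref{eq.F}, give
\begin{equation}\label{eq.PXG}
\alpha_0\|P_XG\|^2\leq(1+C\delta)\mathcal E\,,\qquad \|G-F\|\leq C\hbar/\delta=o(1)\,.
\end{equation}
In particular $\|\Psi-uG\|=o(1)$. To estimate $P_YG$, we compute
\[
[P_X,P_Y]=i\,\dd\mathcal A_h(X,Y)-ih^{\frac12}P_{[X,Y]}\,.
\]
On the support of $F_\vartheta$, the first term is $\OO(\ell)$ by \eqref{eq.field},
and $[X,Y]$ is a combination of $X$ and $Y$ with bounded coefficients. Let
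$S=\max_{|\vartheta|\leq1/\delta}\|P_YF_\vartheta\|$. Since
$\|P_XF_\vartheta\|=\|P_XF\|\leq C$, we have
\[
\Big\|\frac{\dd}{\dd\vartheta}\big(e^{-i\vartheta P_X}P_YF_\vartheta\big)\Big\|
=\|[P_X,P_Y]F_\vartheta\|\leq C(\ell+h^{\frac12}S)\,.
\]
Integration gives $S\leq\|P_YF\|+C\delta^{-1}(\ell+h^{\frac12}S)$. By
\eqref{eq.elldelta}, it follows that $\|P_YG\|\leq S\leq\|P_Y\Psi\|+o(\hbar)$. We
combine this with \eqref{eq.PXG} and \eqref{eq.energy}.
\end{proof}

\subsection{Proof of Proposition \ref{prop.conc}}

Take smooth real functions $\chi_j(s)$ on $\Gamma$ with $\sum\chi_j^2=1$ and
$\sum|\chi_j'|^2\leq C\ell^{-2}$, each one supported within distance $\ell$ of a
point $s_j\in[-L,L)$. The IMS formula and Lemma \ref{lem.G} give
\begin{equation}\label{eq.IMS}
\sum_j\mathfrak q(\chi_jG)\leq\mathfrak q(G)+Ch\ell^{-2}\leq(\bmin+o(1))\hbar^2\,.
\end{equation}
We regard $\chi_j$ as a function on $\R$ supported in $[s_j-\ell,s_j+\ell]$, and we
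put, on $\R^2$,
\[
\widetilde G(\rho,s)=\hbar\,\big(e^{-i\varphi_h/h}G\big)(\hbar^2\rho,s)\,,\qquad
G_j=\chi_j\widetilde G\,.
\]
Since $\|G\|=1+o(1)$, we have $\sum\|G_j\|^2=1+o(1)$.

Let us freeze the coefficients at $(0,s_j)$. The integrand of $\mathfrak q(\chi_jG)$
with respect to $\dd r\,\dd s$ is a positive definite quadratic form in
$P_{\partial_r}(\chi_jG)$ and $P_{\partial_s}(\chi_jG)$, with smooth coefficients.
Freezing them costs a factor $1+\OO(\ell)$. On the support of $\chi_jG$, the
potential \eqref{eq.gauge2} differs from $\frac12\beta(s_j)r^2\dd s$ by
$\OO(\ell^3)$. By \eqref{eq.XYGamma} and the triangle inequality,
\[
\hbar\,\langle\mm(s_j,\hbar^2D_s)G_j,G_j\rangle^{\frac12}
\leq(1+C\ell)\,\mathfrak q(\chi_jG)^{\frac12}+Ch^{-\frac12}\ell^3\|G_j\|\,.
\]
We take the Euclidean norm with respect to $j$, and we use \eqref{eq.IMS} and
\eqref{eq.elldelta}:
\[
\sum_j\big\langle\big(\mm(s_j,\hbar^2D_s)-\bmin\big)G_j,G_j\big\rangle\leq o(1)\,.
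\]
After a Fourier transform in $s$, the inequality \eqref{eq.coer2} applies to each
term. With $\tilde f(s)=\int_\R\widetilde G(\rho,s)\overline{v(\rho)}\,\dd\rho$, it
gives
\[
\sum_j\Big(s_j^2\|G_j\|^2+\|\chi_j(\widetilde G-v\tilde f)\|^2
+\|(\hbar^2D_s-\sm)(\chi_j\tilde f)\|^2\Big)=o(1)\,.
\]
The first term shows that $\|sG\|=o(1)$, where $s$ is taken in $[-L,L)$. On
$\{|s|<r_0\}$ we have $\sum\chi_j^2=1$, hence $\sum\chi_j\chi_j'=0$, and so
\[
\sum_j|(\hbar^2D_s-\sm)(\chi_j\tilde f)|^2\geq|(\hbar^2D_s-\sm)\tilde f|^2\,.
\]
Therefore, with norms taken over $\{|s|<r_0\}$, we have $\|\tilde f\|\leq1+o(1)$ and
\[
\|s\tilde f\|+\|\widetilde G-v\tilde f\|+\|(\hbar^2D_s-\sm)\tilde f\|=o(1)\,.
\]
Define $f(x)=\hbar^{\frac12}e^{-i\sm x/\hbar}(\chi_0\tilde f)(\hbar x)$. Then
$\|f\|\leq2$ and $\hbar\|xf\|+\hbar\|D_xf\|=o(1)$. The bounds on $\psi-\zeta\psi$,
$\Psi-uG$ and $\widetilde G-v\tilde f$, written in the original variables, give
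$\|\chi_0(s)\chi\psi-I_hf\|=o(1)$. Finally $|1-\chi_0(s)\chi|\leq C|s|$ on the
support of $\zeta$, so that
\[
\|\psi-\chi_0(s)\chi\psi\|\leq C\|s\Psi\|+o(1)\leq C\|sG\|+o(1)=o(1)\,.
\]
Proposition \ref{prop.conc} is proved.\qed

\section{An effective harmonic oscillator}\label{sec.osc}

The eigenfunctions of $\mathscr L_h$ play no role in this section. By a
\emph{harmonic oscillator of frequency $\omega$} we mean an operator
\[
\mathscr H=d_1+\omega\big(\mathfrak a\mathfrak a^*-\tfrac12\big)
\]
on $L^2(\R)$, where $d_1\in\R$, $\mathfrak a$ is a complex linear combination of $1$,
$x$ and $D_x$, and $[\mathfrak a,\mathfrak a^*]=1$. It has an orthonormal basis of
Schwartz eigenfunctions $(w_n)_{n\geq1}$, with simple eigenvalues
\[
e_n=d_1+\big(n-\tfrac12\big)\omega\,.
\]
We write $V_N=\mathrm{span}(w_1,\dots,w_N)$ and
$\Lambda=(\mathfrak a\mathfrak a^*)^{\frac12}$, so that $\Lambda w_n=\sqrt n\,w_n$.
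Since $x$ and $D_x$ are linear combinations of $1$, $\mathfrak a$ and
$\mathfrak a^*$, we have, for $f\in\mathscr S(\R)$,
\begin{equation}\label{eq.Lambda}
\|x^iD_x^jf\|\leq C_{ij}\|\Lambda^{i+j}f\|\,,\qquad
\|\Lambda f\|\leq C\big(\|f\|+\|xf\|+\|D_xf\|\big)\,.
\end{equation}

\begin{proposition}\label{prop.J}
There are $d_0\in\R$, a harmonic oscillator $\mathscr H$ of frequency $\omega$, both
independent of $h$, and linear maps
$J_h:\mathscr S(\R)\to\mathrm{Dom}(\mathscr L_h)$ with the following property. Let
\[
\mathscr K_h=h^{-\frac53}\big(\mathscr L_h-\Theta_0h-\bmin h^{\frac43}-d_0h^{\frac32}\big)\,.
\]
For $1\leq N\leq\hbar^{-2}$ and $f,g\in V_N$, we have, with $C$ independent of $h$
and $N$,
\begin{align}
\|J_hf-I_hf\|&\leq C\hbar\sqrt N\,\|f\|\,,\label{eq.J1}\\
|\langle J_hf,J_hg\rangle-\langle f,g\rangle|&\leq C\hbar\sqrt N\,\|f\|\,\|g\|\,,\label{eq.J2}\\
\|\mathscr K_hJ_hf-J_h\mathscr Hf\|&\leq C\hbar\sqrt N\,\big(\|\mathscr Hf\|+\|f\|\big)\,.\label{eq.J3}
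\end{align}
\end{proposition}

\subsection{An algebraic lemma}

Let $(T_0,e,w)$ stand for $(\mathfrak h_{\xi_0},\Theta_0,u)$ or for
$(\mm(0,\sm),\bmin,v)$. In the variable of $T_0$, let $\mathscr S$ be the Schwartz
space of $[0,\infty)$ or $\R$, and let $\mathfrak D$ be the algebra of differential
operators with polynomial coefficients. Let $R$ be equal to $(T_0-e)^{-1}$ on
$w^\perp$ and to $0$ on $\C w$. Up to a polynomial phase, $T_0$ is a Schr\"odinger
operator with a confining polynomial potential, so $R$ maps $\mathscr S$ into
$\mathscr S\cap\mathrm{Dom}(T_0)$.

Let $\mathfrak A$ be any unital algebra of operators acting on functions of other
variables. Tensor products are algebraic. An element $w'\otimes a$ of
$\mathscr S\otimes\mathfrak A$ is seen as the map $F\mapsto w'\otimes aF$. We set
$W_0=w\otimes1$, and $W_0^*$ denotes the scalar product with $w$ in the variable of
$T_0$.

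\begin{lemma}\label{lem.algebra}
Let $T_1,\dots,T_\kappa\in\mathfrak D\otimes\mathfrak A$. Put $H_0=e$ and, for
$1\leq k\leq\kappa$,
\begin{equation}\label{eq.recursion}
H_k=\sum_{j=1}^kW_0^*T_jW_{k-j}\,,\qquad
W_k=-R\sum_{j=1}^k\big(T_jW_{k-j}-W_{k-j}H_j\big)\,.
\end{equation}
Then $H_k\in\mathfrak A$ and
$W_k\in(\mathscr S\cap\mathrm{Dom}(T_0))\otimes\mathfrak A$. The sums
$T=\sum_0^\kappa\hbar^kT_k$, $W=\sum_0^\kappa\hbar^kW_k$ and
$H=\sum_0^\kappa\hbar^kH_k$ satisfy
\begin{equation}\label{eq.intertwine}
TW-WH=\sum_{i,j\leq\kappa,\ i+j>\kappa}\hbar^{i+j}\big(T_jW_i-W_iH_j\big)\,.
\end{equation}
The first coefficients are
\begin{equation}\label{eq.H12}
H_1=W_0^*T_1W_0\,,\qquad H_2=W_0^*(T_2-T_1RT_1)W_0\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $W_0^*W_0=1$ and $W_0^*W_i=0$ for $i\geq1$. By the choice of $H_k$, the sum
to which $R$ is applied in \eqref{eq.recursion} is annihilated by $W_0^*$. This sum
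thus equals $-(T_0-e)W_k$, which means that the coefficient of $\hbar^k$ in $TW-WH$
vanishes. Since $RW_0=0$, we have $W_1=-RT_1W_0$, and \eqref{eq.H12} follows.
\end{proof}

When $\mathfrak A=\C$, the lemma produces a quasimode, and \eqref{eq.H12} gives the
first two Taylor coefficients of the perturbed eigenvalue. For the family
$\mathfrak h_{\xi_0+\hbar}=\mathfrak h_{\xi_0}+2\hbar(\xi_0-\tau)+\hbar^2$, these
classical formulas read
\begin{equation}\label{eq.FH1}
\langle(\xi_0-\tau)u,u\rangle=0\,,\qquad
1-4\langle R(\xi_0-\tau)u,(\xi_0-\tau)u\rangle=\alpha_0\,.
\end{equation}
For $(x,\xi)\in\R^2$, let $\mm_k(x,\xi)$ be the coefficient of $\hbar^k$ in the
Taylor series of $\mm(\hbar x,\sm+\hbar\xi)$. For this family they read
\begin{equation}\label{eq.FH2}
\langle\mm_1v,v\rangle=0\,,\qquad
\langle(\mm_2-\mm_1R\,\mm_1)v,v\rangle=b_2(x,\xi)\,,
\end{equation}
where $b_2$ is the quadratic form with matrix
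$\frac12\mathrm{Hess}_{(0,\sm)}b^\Gamma$.

\subsection{The rescaled operator}

Let $\mathscr N_\hbar=h^{-1}\mathcal U_h^{-1}\mathscr L_h\,\mathcal U_h$, seen as a
differential operator in $(\rho,x,\tau)$ on the chart $\mathcal V$. By
\eqref{eq.gauge1}, the boundary condition becomes $\partial_\tau\Phi=0$ at $\tau=0$.
The factor $e^{i\sm s/\hbar^2}$ in $\mathcal U_h$ turns $\hbar^2D_s$ into
\[
\hat\sigma=\sm+\hbar D_x\,.
\]
Let $\mathfrak A_1$ be the algebra generated by $\hbar$, $\rho$, $D_\rho$,
$\hbar D_x$ and the functions $a(\hbar x)$, where
$a\in\mathscr C^\infty([-r_0,r_0])$ does not depend on $h$. We set
$\hat p_X=p_X(\hbar x,\hat\sigma)$ and $\hat p_Y=p_Y(\hbar x,\hat\sigma)$, with
$\hat\sigma$ written on the right. Since
$[\hat\sigma,a(\hbar x)]=-i\hbar^2a'(\hbar x)$, another ordering only adds an
element of $\hbar^2\mathfrak A_1$.

\begin{lemma}\label{lem.expansion}
We have $\mathscr N_\hbar=\sum_{k=0}^4\hbar^kN_k+\hbar^5N'$, with
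$N_k\in\mathfrak D\otimes\mathfrak A_1$ and
\[
N_0=\mathfrak h_{\xi_0}\,,\qquad N_1=2(\xi_0-\tau)\hat p_X\,,\qquad
N_2=\hat p_X^2+\hat p_Y^2+2(\xi_0-\tau)\rho\,a_2(0,s)\cos\phi(s)\,.
\]
Here $s=\hbar x$, the algebra $\mathfrak D$ acts on $\tau$, and $N'$ is a finite sum
of elements of $\mathfrak D\otimes\mathfrak A_1$ multiplied on the left by functions
that are bounded uniformly in $\hbar$.
\end{lemma}

\begin{proof}
In the coordinates $(r,s)$, let $(\mathsf g^{jk})$ be the inverse of $\mathsf g_t$
and $m=(\det\mathsf g_t)^{\frac12}$. Let $X_j$ and $Z_j$ be the components of
$X^\flat$ and $Z$. By \eqref{eq.gauge1} and \eqref{eq.gauge2},
\begin{equation}\label{eq.N}
\mathscr N_\hbar=m^{-1}D_\tau\,m\,D_\tau
+m^{-1}\sum_{j,k\in\{r,s\}}\pi_j\,m\,\mathsf g^{jk}\,\pi_k\,,
\end{equation}
where
\begin{align*}
\pi_r&=(\xi_0-\tau)X_r+\hbar D_\rho-\hbar^3\tau^2Z_r\,,\\
\pi_s&=(\xi_0-\tau)X_s+\hbar\big(\hat\sigma-\tfrac12\beta\rho^2\big)-\hbar^2\rho\,a_2
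-\hbar^3\big(\rho^3a_1+\tau^2Z_s\big)\,.
\end{align*}
The coefficients are smooth functions of $(r,s,t)=(\hbar^2\rho,s,\hbar^3\tau)$.
Taylor's formula in $(r,t)$ gives an expansion of the stated form.

To identify its first terms we work modulo $\hbar^3$. The commutator of a smooth
function of $(r,s,t)$ with $D_\tau$, $\hbar D_\rho$ or $\hbar\hat\sigma$ has a factor
$\hbar^3$. So we may drop $m$, move the coefficients to the left and set $t=0$. By
\eqref{eq.XY}, the coefficient of $(\xi_0-\tau)^2$ is then
$1-n_3^2=1+\OO(\hbar^4\rho^2)$; in particular it has no term of order $\hbar^2$.
Apart from $D_\tau^2$, all the other terms have a factor $\hbar$, so we may also set
$r=0$ in their coefficients. There $(\mathsf g^{jk})$ is the identity and
$(X_r,X_s)=(\sin\phi,-\cos\phi)$. The formulas follow, since
$D_\rho^2+(\hat\sigma-\frac12\beta\rho^2)^2=\hat p_X^2+\hat p_Y^2$ modulo
$\hbar^2\mathfrak A_1$.
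\end{proof}

\subsection{Two eliminations}

We first remove $\tau$. Apply Lemma \ref{lem.algebra} with
$\mathfrak A=\mathfrak A_1$, $T_k=N_k$ and $\kappa=4$, and keep the names $W$ and $H$
for the result. By \eqref{eq.H12} and \eqref{eq.FH1}, we have $H_1=0$ and
$H_2=\alpha_0\hat p_X^2+\hat p_Y^2$. Hence
\begin{equation}\label{eq.M}
H=\Theta_0+\hbar^2M\,,\qquad M-\mm(\hbar x,\sm+\hbar D_x)\in\hbar\,\mathfrak A_1\,.
\end{equation}

We now remove $\rho$. Let $\mathfrak A_2$ be the algebra of polynomials in $x$ and
$D_x$, filtered by the total degree. Commutators lower the degree, so the terms of
top degree multiply as ordinary polynomials. Taylor's formula for the functions
$a(\hbar x)$ occurring in $M$ gives
\[
M=M_0+\hbar M_1+\hbar^2M_2+M'\,,\qquad M_0=\mm(0,\sm)\,.
\]
Here $M_k\in\mathfrak D\otimes\mathfrak A_2$ is independent of $\hbar$, with
$\mathfrak D$ now acting on $\rho$. By \eqref{eq.M}, it has degree at most $k$, and
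its part of degree $k$ is $\mm_k(x,D_x)$. The remainder $M'$ is a finite sum of terms
$\hbar^la(\hbar x)\,S\,x^iD_x^j$ with $a$ smooth, $S\in\mathfrak D$ and
$l\geq\max(3,i+j)$.

Apply Lemma \ref{lem.algebra} with $\mathfrak A=\mathfrak A_2$, $T_k=M_k$ and
$\kappa=2$, and call $\widetilde W$ and $\widetilde H$ the result. By
\eqref{eq.recursion}, $\widetilde W_k$ and $\widetilde H_k$ have degree at most $k$.
By \eqref{eq.H12} and \eqref{eq.FH2}, the part of degree one of $\widetilde H_1$
vanishes, and the part of degree two of $\widetilde H_2$ is $b_2$. Thus
\begin{equation}\label{eq.Htilde}
\widetilde H=\bmin+\hbar d_0+\hbar^2\mathscr H\,,\qquad
\mathscr H=b_2(x,D_x)+z_1x+z_2D_x+z_3\,,
\end{equation}
where the mixed term of $b_2$ is symmetrized and $d_0,z_1,z_2,z_3$ are complex
constants. We shall see that they are real. We define
\[
J_hf=\mathcal U_h\big(\chi\,W\widetilde Wf\big)\,,\qquad f\in\mathscr S(\R)\,.
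\]
This function is smooth on $\overline\Omega$. It satisfies the boundary condition,
because each $W_k$ satisfies the Neumann condition and $\partial_t\chi=0$ near
$t=0$.

\subsection{Proof of Proposition \ref{prop.J}}

\subsubsection*{The form of the remainders}
The point is that each factor $x$ or $D_x$ comes with a factor $\hbar$. Let
$\mathcal R_k$ be the set of finite sums, with a number of terms and exponents
independent of $\hbar$, of maps
\begin{equation}\label{eq.class}
f\mapsto\hbar^l\,c_\hbar(\rho,x,\tau)\,x^iD_x^jf\,,\qquad l\geq\max(k,i+j)\,,
\end{equation}
where $(1+|\rho|+\tau)^qc_\hbar$ is bounded on the chart for every $q$, uniformly in
$\hbar$. We claim that
\begin{equation}\label{eq.claim}
W\widetilde W-uv\in\mathcal R_1\,,\qquad
\mathscr N_\hbar\,\chi W\widetilde W-\chi W\widetilde W(\Theta_0+\hbar^2\widetilde H)
\in\hbar^2\mathcal R_3\,,
\end{equation}
where $uv$ denotes the map $f\mapsto u(\tau)v(\rho)f(x)$.

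Define $\mathcal C_k$ in the same way as $\mathcal R_k$, but with coefficients
$c_\hbar=a(\hbar x)\tilde v(\rho)$, where $a$ is smooth and
$\tilde v\in\mathscr S(\R)$. Checking on generators, we see that
$\mathfrak A_1\mathcal C_k\subset\mathcal C_k$. Hence
$(\mathscr S\otimes\mathfrak A_1)\,\mathcal C_k\subset\mathcal R_k$. The bounds on
the degrees, the form of $M'$ and \eqref{eq.intertwine} show that
\[
\widetilde W-v\in\mathcal C_1\,,\qquad M\widetilde W-\widetilde W\widetilde H\in\mathcal C_3\,.
\]
Since $W-W_0\in\hbar(\mathscr S\otimes\mathfrak A_1)$, the first part of
\eqref{eq.claim} follows. The operator in the second part equals
\[
\hbar^2\chi W\big(M\widetilde W-\widetilde W\widetilde H\big)
+\chi\big(\mathscr N_\hbar W-WH\big)\widetilde W
+[\mathscr N_\hbar,\chi]\,W\widetilde W\,.
\]
The first term lies in $\hbar^2\mathcal R_3$. The second lies in
$\hbar^5\mathcal R_0$, by Lemma \ref{lem.expansion} and \eqref{eq.intertwine}. The
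third lies in $\hbar^3\mathcal R_0$, by \eqref{eq.N} and because the commutators of
$\chi$ with $D_\tau$, $\pi_r$ and $\pi_s$ have a factor $\hbar^3$. Moreover, its
coefficients $c_\hbar$ are supported where $|r|+|s|+t\geq c$, and there
\[
\frac1{\hbar^2(1+x^2)}\leq C(1+|\rho|+\tau)^2\,.
\]
Dividing and multiplying them by $\hbar^2(1+x^2)$, we see that the third term lies
in $\hbar^3\mathcal R_2$. Both $\hbar^5\mathcal R_0$ and $\hbar^3\mathcal R_2$ are
contained in $\hbar^2\mathcal R_3$, so \eqref{eq.claim} holds.

Since $h^{-\frac23}=\hbar^{-4}$, we can rewrite \eqref{eq.claim} as
\begin{equation}\label{eq.claim2}
J_h-I_h\in\mathcal U_h\mathcal R_1\,,\qquad
\mathscr K_hJ_h-J_h\mathscr H\in\hbar^{-2}\,\mathcal U_h\mathcal R_3\,.
\end{equation}
The function $\chi^2m$, extended by zero, satisfies
$|\chi^2m-1|\leq C(|r|+|s|+t)$ on $\R^2\times\R_+$. Hence
\begin{equation}\label{eq.Iiso}
|\langle I_hf,I_hg\rangle-\langle f,g\rangle|\leq C\hbar\,(\|f\|+\|xf\|)\,\|g\|\,.
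\end{equation}

\subsubsection*{The constants are real}
For fixed $f,g\in\mathscr S(\R)$, the relations \eqref{eq.claim2} and
\eqref{eq.Iiso} give $\langle J_hf,J_hg\rangle\to\langle f,g\rangle$. As
$\mathscr L_h$ is symmetric, they also give
\[
-\hbar^{-1}(\mathrm{Im}\,d_0)\|J_hf\|^2=\mathrm{Im}\,\langle\mathscr K_hJ_hf,J_hf\rangle
=\mathrm{Im}\,\langle\mathscr Hf,f\rangle+o(1)\,.
\]
Therefore $d_0$ is real, and then $\langle\mathscr Hf,f\rangle$ is real for every
$f$. So $z_1$, $z_2$ and $z_3$ are real. The form $b_2$ is positive definite with
determinant $\omega^2/4$. Completing the square in \eqref{eq.Htilde} shows that
$\mathscr H$ is a harmonic oscillator of frequency $\omega$.

\subsubsection*{The estimates on $V_N$}
By \eqref{eq.Lambda}, the norm of the function in \eqref{eq.class} is at most
$C\hbar^l\|\Lambda^lf\|$. For $f\in V_N$ and $\hbar\sqrt N\leq1$, we have
\[
\hbar^l\|\Lambda^lf\|\leq\hbar\sqrt N\,\|f\|\quad(l\geq1)\,,\qquad
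\hbar^{l-2}\|\Lambda^lf\|\leq\hbar\sqrt N\,\|\Lambda^2f\|\quad(l\geq3)\,.
\]
Since $\|\Lambda^2f\|\leq C(\|\mathscr Hf\|+\|f\|)$, the bounds \eqref{eq.J1} and
\eqref{eq.J3} follow from \eqref{eq.claim2}. The bound \eqref{eq.J2} follows from
\eqref{eq.J1}, \eqref{eq.Iiso} and \eqref{eq.Lambda}.\qed

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

Fix $n\geq1$. We must show that the $n$-th eigenvalue of the self-adjoint operator
$\mathscr K_h$ is $e_n+\OO(\hbar)$.

For $k\leq n$, Proposition \ref{prop.J} with $N=n$ gives
$\|(\mathscr K_h-e_k)J_hw_k\|=\OO(\hbar)$ and $\|J_hw_k\|\to1$. So $\mathscr K_h$ has
an eigenvalue within $\OO(\hbar)$ of each of the distinct numbers $e_1,\dots,e_n$. It
remains to prove that it has at most $n$ eigenvalues, counted with multiplicity, in
$(-\infty,e_n+\frac\omega2]$.

Let $\mathscr K_h\psi=\nu\psi$, with $\|\psi\|=1$ and $\nu\leq e_n+\frac\omega2$. The
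corresponding eigenpair of $\mathscr L_h$ is low, with $C_0=d_0+1$. Let $f_0$ be the
function given by Proposition \ref{prop.conc}, and let $\eta=\eta(h)\to0$ be a
uniform bound for the $o(1)$ in that proposition. We may assume that
$\eta\geq\hbar$. Choose
\[
N=\lfloor\eta\hbar^{-2}\rfloor\,,\qquad\text{so that}\qquad N\to\infty\,,\quad
\hbar\sqrt N\leq\sqrt\eta\to0\,.
\]
Let $f$ be the orthogonal projection of $f_0$ on $V_N$. By \eqref{eq.Lambda},
\[
\|f_0-f\|\leq N^{-\frac12}\|\Lambda f_0\|\leq CN^{-\frac12}\eta\hbar^{-1}\leq C\sqrt\eta\,.
\]
With \eqref{eq.J1}, this gives
\begin{equation}\label{eq.close}
\|\psi-J_hf\|=o(1)\,,\qquad f\in V_N\,,\qquad\|f\|\leq2\,.
\end{equation}

Choose $k\leq n$ such that $e_k$ is an eigenvalue of $\mathscr H$ closest to $\nu$.
Write $f=zw_k+f^\perp$ with $z\in\C$ and $f^\perp\perp w_k$. We have
$|e_j-\nu|\geq\frac\omega2$ for $j\neq k$, and $e_j-\nu\geq(j-n-\frac12)\omega$ for
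$j>n$. Thus $(1+|e_j|)/|e_j-\nu|$ is bounded for $j\neq k$, uniformly in $\nu$. Hence
there is $g\in V_N$ such that
\[
(\mathscr H-\nu)g=f^\perp\,,\qquad \|\mathscr Hg\|+\|g\|\leq C\,.
\]
We test the eigenvalue equation against $J_hg$. Using \eqref{eq.J3},
\eqref{eq.close} and \eqref{eq.J2} in turn, we get
\[
0=\langle(\mathscr K_h-\nu)J_hg,\psi\rangle
=\langle J_hf^\perp,\psi\rangle+o(1)
=\langle J_hf^\perp,J_hf\rangle+o(1)
=\|f^\perp\|^2+o(1)\,.
\]
It follows that
\begin{equation}\label{eq.line}
\|\psi-zI_hw_k\|=o(1)\,.
\end{equation}

So every normalized eigenfunction with $\nu\leq e_n+\frac\omega2$ lies within $o(1)$
of one of the $n$ lines $\C I_hw_1,\dots,\C I_hw_n$. Two orthonormal vectors cannot
both lie within $\frac12$ of the same line. For small $h$, an orthonormal family of
such eigenfunctions therefore has at most $n$ elements. This proves Theorem
\ref{thm.main}, since $h^{\frac53}\hbar=h^{\frac{11}6}$.\qed

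\begin{remark}\label{rem.more}
Two complements, of the kind announced in \cite{HR}, come with the proof.
\begin{enumerate}[i)]
\item For the $n$-th eigenvalue we have $k=n$ in \eqref{eq.line}. So the $n$-th
normalized eigenfunction equals $I_hw_n+o(1)$ in $L^2(\Omega)$, up to a constant
phase.
\item The eigenvalue $\lambda_n(h)$ has a complete expansion in powers of
$h^{\frac16}$. Indeed, the Taylor expansions and the two eliminations of Section
\ref{sec.osc} can be run to any order. For each $\kappa$ they give a map $J_h$ and
operators $\mathscr H_j\in\mathfrak A_2$ such that, for fixed $f\in\mathscr S(\R)$,
\[
\mathscr K_hJ_hf=J_h(\mathscr H+\hbar\mathscr H_1+\dots+\hbar^\kappa\mathscr H_\kappa)f
+\OO(\hbar^{\kappa+1})\,.
\]
Lemma \ref{lem.algebra} also holds for $(T_0,e,w)=(\mathscr H,e_n,w_n)$ and
$\mathfrak A=\C$. It yields a quasimode of $\mathscr K_h$ with error
$\OO(\hbar^{\kappa+1})$, whose energy is a polynomial in $\hbar$ with constant term
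$e_n$. By Theorem \ref{thm.main}, the only eigenvalue of $\mathscr K_h$ near $e_n$ is
the $n$-th one.
\end{enumerate}
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem.lower}}\label{sec.app}

The argument is the usual one, see \cite{HM02} and \cite[Chapter 9]{FH10}. Consider
the magnetic Neumann Laplacian on a half-space, with a constant unit field making
the angle $\theta\in[0,\frac\pi2]$ with the boundary. The bottom of its spectrum is
$h\mathfrak s(\theta)$, where $\mathfrak s$ is increasing and
$\mathfrak s(\theta)=\Theta_0+\sqrt{\alpha_0}\,\theta+o(\theta)$ as $\theta\to0$; see
\cite{LP00,HM02} and \cite[Chapter 6]{FH10}. In particular,
\begin{equation}\label{eq.halfspace}
\mathfrak s(\theta)\geq\Theta_0+c\,\theta\,,\qquad 0\leq\theta\leq\tfrac\pi2\,.
\end{equation}

A quadratic partition of unity by balls of radius $\varrho=h^{\frac38}$ produces an
IMS error $\OO(h^2\varrho^{-2})=\OO(h^{\frac54})$. We may thus assume that $\psi$ is
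supported in one such ball. If the ball does not meet $\partial\Omega$, then
$\mathscr Q_h(\psi)\geq h\|\psi\|^2$, and it suffices to take
$c\sup_\Omega d\leq1-\Theta_0$.

Otherwise, pick $y\in\partial\Omega$ in the ball, and define $\theta$ by
$\sin\theta=|n_3(y)|$. Near $y$, the boundary is a graph over its tangent plane.
Subtracting this graph flattens it, by a volume preserving diffeomorphism whose
differential is the identity at $y$ and whose derivatives are bounded uniformly in
$y$. On the support of $\psi$, the new metric is $\mathrm{Id}+\OO(\varrho)$. The new
potential differs by $\OO(\varrho^2)$ from its affine Taylor polynomial at $y$, whose
curl is $\be_3$. The triangle inequality gives
\[
(1+C\varrho)\,\mathscr Q_h(\psi)^{\frac12}
\geq\big(\sqrt{h\mathfrak s(\theta)}-C\varrho^2\big)\|\psi\|\,,
\]
and so $\mathscr Q_h(\psi)\geq(h\mathfrak s(\theta)-Ch^{\frac54})\|\psi\|^2$. By
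Assumption \ref{hyp.Gamma}, we have $\theta\geq|n_3(y)|\geq c\,d(y)$. Since
$d\leq d(y)+2\varrho$ on the ball, the lemma follows from \eqref{eq.halfspace}.\qed

\end{document}
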